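\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{CT}{The container theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\pack}{pack}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ol}{\overline}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

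\title[Containers from half of the degree conditions]{Approximate hypergraph containers from half of the degree conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The container theorem of Balogh, Morris, and Samotij and of Saxton and Thomason covers the independent sets of a $k$-uniform hypergraph on $N$ vertices by $\exp(O(pN\log(e/p)))$ sparse sets. The parameter $p$ is determined by the degrees of vertex sets of all sizes up to $k$. We strengthen this theorem by showing that the containers cluster around a family of sparse sets, called cores, whose size is controlled by the first half of the degree conditions alone.

Suppose that the degree conditions hold for sets of size at most $h$, where $h\ge\max\{2,k/2\}$, and let $r=\lfloor (k-2)/(h-1)\rfloor$. We prove that every independent set lies, apart from $\delta N$ vertices, in one of $\exp(O(pN\log^r(e/p)))$ cores, and that this is best possible for all such $k$, $h$, and $p$. It follows that fingerprints of size $O(pN)$ suffice for approximate containment if and only if $h>k/2$. We also obtain a polynomial saving when $2\le h<k/2$. For example, Steiner triple systems on $n$ points need $\exp(\Omega(\sqrt n))$ containers but only $n^{O(1)}$ cores.
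\end{abstract}

\maketitle

\section{Introduction}

Many problems in extremal combinatorics ask for a description of the subsets of a finite set that avoid a given list of configurations, that is, of the independent sets of a hypergraph. A general description was found by Balogh, Morris, and Samotij~\cite{BMS} and by Saxton and Thomason~\cite{ST}. If the edges of a $k$-uniform hypergraph are well distributed, then every independent set $I$ has a small subset, its \emph{fingerprint}, which determines a set that spans few edges and contains the rest of $I$, its \emph{container}. For a hypergraph with $N$ vertices, the fingerprints have $O(pN)$ elements, where $p$ must satisfy one degree condition for each $\ell\in\{1,\dots,k\}$.

This theorem has since been refined in several ways. Its dependence on $k$ was improved by Balogh and Samotij~\cite{BS}, Campos and Samotij~\cite{CS}, and Campos and Cheng~\cite{CC}. Nenadov and Pham~\cite{NP} found a short proof, and Nenadov~\cite{Nen1,Nen2} proved a probabilistic version and a dense model version. For fixed $k$, the quantity $pN$ is common to all of these results. There is a good reason for this: a random set of density slightly below the least admissible $p$ is typically almost independent, and this forces the number of containers to be exponential in $pN$, see~\cite[Theorem~3.8]{ST}.

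The sets responsible for this lower bound are very small, so it says little about the number of \emph{essentially different} containers. In this paper we show that this number is often far smaller. Our main result, Theorem~\ref{thm:main}, says that each container may be taken to consist of one of a few sparse sets, which we call \emph{cores}, together with at most $\delta N$ further vertices. To bound the number of cores we need the degree conditions only for $\ell\le h$, where $h\ge\max\{2,k/2\}$. For every such $h$ our bound is optimal, including its logarithmic factor. We first describe some consequences. All logarithms are natural.

\subsection{Hypergraphs with bounded codegrees}

Consider a roughly regular $k$-uniform hypergraph with $N$ vertices and $dN$ edges in which every pair of vertices lies in a bounded number of edges. The container theorem gives $\exp(O(Nd^{-1/(k-1)}\log d))$ containers, and $\exp(\Omega(Nd^{-1/(k-1)}))$ are necessary~\cite{ST}. For cores, the exponent $1/(k-1)$ is at least doubled.

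\begin{thm}\label{thm:linear}
Let $k\ge3$, let $c$, $\eps$, and $\delta$ be positive, and let $0<a<2/(k-2)$. There is a constant $C$ with the following property. Let $\cH$ be a $k$-uniform hypergraph with $N$ vertices and $dN$ edges, where $d\ge2$, in which every vertex lies in at most $cd$ edges and every pair of vertices in at most $c$ edges. Then there is a family $\cC$ of sets, each spanning fewer than $\eps dN$ edges, such that every independent set has at most $\delta N$ vertices outside some member of $\cC$, and
\[
\log|\cC|\le\begin{cases} CN(\log d)^{k-2}/d & \text{if } k\in\{3,4\},\\ CNd^{-a} & \text{if } k\ge5.\end{cases}
\]
For $k\in\{3,4\}$, the bound is best possible up to the value of $C$.
\end{thm}

\subsection{Steiner systems}

For hypergraphs defined by linear equations in abelian groups, approximate descriptions of the independent sets can often be obtained by Fourier analysis, see for example Green~\cite{Green}. The next statement needs no algebraic structure. Recall that a Steiner system $S(t,k,n)$ is a $k$-uniform hypergraph on $n$ vertices in which each $t$-set lies in exactly one edge.

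\begin{cor}\label{cor:steiner}
Let $2\le t<k\le2t$ and let $\eps$ and $\delta$ be positive. There is a constant $C$ such that every Steiner system $S(t,k,n)$ admits a family $\cC$ of sets, each spanning less than an $\eps$-proportion of the edges, such that every independent set has at most $\delta n$ vertices outside some member of $\cC$, and
\[
|\cC|\le n^C\ \text{ if } k<2t,\qquad |\cC|\le n^{C\log n}\ \text{ if } k=2t.
\]
\end{cor}

Exact containment requires $\exp(\Omega(n^{(k-t)/(k-1)}))$ sets in this setting.

\subsection{The method and related work}

We do not use a container algorithm. Instead, we bound the metric entropy of the \emph{dual functions} of the hypergraph, which are weighted versions of its degree sequence. We then build the cores by the boosting argument of Trevisan, Tulsiani, and Vadhan~\cite{TTV}, a descendant of the weak regularity lemma of Frieze and Kannan~\cite{FK}. When all $k$ degree conditions hold, dual functions can be approximated by sampling. This idea is due to Conlon and Gowers~\cite{CG}, and we include that case only for completeness. For related constructions, see~\cite{Nen2} and~\cite[Section~12]{Forb}.

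To get by with fewer conditions, we borrow from the theory of locally decodable codes. Lemma~\ref{lem:stable} is a form of the method of Kerenidis and de Wolf~\cite{KdW}, and the operators in its proof are variants of Kikuchi matrices~\cite{WEM}. Bri\"et and Gopi~\cite{BG} used this method to bound Gaussian widths of polynomial maps. For Steiner triple systems, our entropy estimate already follows from their theorem and Sudakov's inequality.

The cases $h\le k/2$ need more. There we compose many edges into long chains, an idea that Kothari and Manohar~\cite{KM1,KM2} introduced for $3$-query locally correctable codes. They obtained the sharp bound $O(\log^2n)$ on the dimension of binary linear codes of this kind that come from designs. The exponent $2/(k-2)$ appears for binary linear codes and even $k$ in the work of Alrabiah and Guruswami~\cite{AG}; see also Lin~\cite{Lin}. Independent sets obey no exact linear relations, so errors could accumulate along a chain. We prevent this with a polynomial filter (Lemma~\ref{lem:filter}), which is what yields the sharp bound at $h=k/2$.

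\subsection{Outline of the paper}

In Section~\ref{sec:main} we state the main theorem, and in Section~\ref{sec:proof} we prove it. Section~\ref{sec:few} treats the range $h<k/2$, and Section~\ref{sec:lower} contains the lower bound. In Section~\ref{sec:apps} we deduce the statement about fingerprints, Theorem~\ref{thm:linear}, and Corollary~\ref{cor:steiner}.

\section{The Main Theorem}\label{sec:main}

All hypergraphs have at least one edge. Multiple edges are allowed and are counted with multiplicity. We write $v(\cH)$ and $e(\cH)$ for the numbers of vertices and edges of $\cH$, $\cI(\cH)$ for its family of independent sets, and $\Delta_\ell(\cH)$ for the largest number of edges that contain a given set of $\ell$ vertices. Let $\cF$ be an increasing family of subsets of $V(\cH)$, and let $\ol\cF$ be the family of all other subsets. As in~\cite{BMS}, we call $\cH$ \emph{$(\cF,\eps)$-dense} if $e(\cH[A])\ge\eps e(\cH)$ for all $A\in\cF$.

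\begin{defn}
A uniform hypergraph $\cH$ is \emph{$(h,c,p)$-spread} if
\[
\Delta_\ell(\cH)\le c\cdot p^{\ell-1}\frac{e(\cH)}{v(\cH)}\qquad\text{for every }\ell\in[h].
\]
\end{defn}

In this language, \cite[Theorem~2.2]{BMS} reads as follows.

\begin{CT}
Given $k$ and positive $c$ and $\eps$, there is a constant $C$ with the following property. Let $q\in(0,1)$ and let $\cH$ be a $k$-uniform hypergraph that is $(k,c,q)$-spread and $(\cF,\eps)$-dense, where all members of $\cF$ have at least $\eps v(\cH)$ elements. Then there are $\cS\subseteq\binom{V(\cH)}{\le Cqv(\cH)}$, $f\colon\cS\to\ol\cF$, and $g\colon\cI(\cH)\to\cS$ such that
\begin{equation}\label{eq:BMS}
g(I)\subseteq I\quad\text{and}\quad I\setminus g(I)\subseteq f(g(I))\qquad\text{for all } I\in\cI(\cH).
\end{equation}
\end{CT}

Say that a family $\cC$ \emph{$\delta$-covers} a set $I\subseteq V(\cH)$ if $|I\setminus A|\le\delta v(\cH)$ for some $A\in\cC$. For $k\ge h\ge2$, let
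\[
r=r(k,h)=\left\lfloor\frac{k-2}{h-1}\right\rfloor .
\]
Thus $r=0$ if $h=k$, $r=1$ if $k/2<h<k$, and $r=2$ if $h=k/2$. Our main result is the following.

\begin{thm}\label{thm:main}
Let $k\ge h\ge2$ with $h\ge k/2$, and let $c$, $\eps$, and $\delta$ be positive. There are positive constants $C$ and $\gamma$ with the following property. Let $p\in(0,1)$ and let $\cH$ be a $k$-uniform hypergraph that is $(h,c,p)$-spread and $(\cF,\eps)$-dense. Then there is a family $\cC\subseteq\ol\cF$ with
\begin{equation}\label{eq:main}
\log|\cC|\le Cp\log^r(e/p)\cdot v(\cH)
\end{equation}
for which the following hold.
\begin{enumerate}[(a)]
\item $\cC$ $\delta$-covers every set $I$ with $e(\cH[I])\le\gamma e(\cH)$.
\item If $\cH$ is also $(k,c,q)$-spread for some $q\in(0,1)$, then there are $\cS\subseteq\binom{V(\cH)}{\le Cqv(\cH)}$, $f\colon\cS\to\ol\cF$, and $g\colon\cI(\cH)\to\cS$ satisfying~\eqref{eq:BMS}, such that each $f(S)$ consists of a member of $\cC$ and at most $\delta v(\cH)$ further vertices.
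\end{enumerate}
\end{thm}

Part~(b) is the container theorem with an additional conclusion, and the point is that $p$ may be much smaller than $q$. Part~(a) assumes nothing about sets of more than $h$ vertices. For fixed $k$, the constant in~\eqref{eq:main} is polynomial in $c$, $1/\eps$, and $1/\delta$, so $\delta$ may be taken to be a small power of $p$. The bound~\eqref{eq:main} is sharp in every case.

\begin{thm}\label{thm:lower}
For all $k\ge h\ge2$ there are positive $c$, $\eps$, $\delta$, and $b$ with the following property. For every $p\in(0,1)$ there are arbitrarily large $(h,c,p)$-spread $k$-uniform hypergraphs $\cH$ such that, if $\cC$ $\delta$-covers every independent set and each member of $\cC$ spans fewer than $\eps e(\cH)$ edges, then
\[
\log|\cC|\ge bp\log^r(e/p)\cdot v(\cH).
\]
\end{thm}

Together, the two theorems tell us exactly how many of the hypotheses of the container theorem are needed for its approximate form.

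\begin{cor}\label{cor:finger}
Let $k\ge h\ge2$. The following statement is true if and only if $h>k/2$. For all positive $c$, $\eps$, and $\delta$ there is a $C$ such that, for every $p\in(0,1)$ and every $(h,c,p)$-spread, $(\cF,\eps)$-dense, $k$-uniform hypergraph $\cH$, there are $\cS\subseteq\binom{V(\cH)}{\le Cpv(\cH)}$, $f\colon\cS\to\ol\cF$, and $g\colon\cI(\cH)\to\cS$ with
\[
g(I)\subseteq I\quad\text{and}\quad|I\setminus f(g(I))|\le\delta v(\cH)\qquad\text{for all }I\in\cI(\cH).
\]
\end{cor}

Finally, consider $h<k/2$. Since $\Delta_\ell$ is non-increasing in $\ell$, the container theorem applies to an $(h,c,p)$-spread hypergraph with $q=p^{(h-1)/(k-1)}$. We more than double this exponent.

\begin{thm}\label{thm:few}
Let $2\le h<k/2$ and $0<a<2(h-1)/(k-2)$. Then Theorem~\ref{thm:main} holds with~\eqref{eq:main} replaced by $\log|\cC|\le Cp^av(\cH)$, where $C$ also depends on $a$.
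\end{thm}

In this last range our upper and lower bounds do not match, and we do not know whether~\eqref{eq:main} remains true. Remark~\ref{rem:codes} explains the difficulty.

\section{Proof of the main theorem}\label{sec:proof}

Let $V$ be a set of size $N$. For functions on $V$ we use the normalized inner product $\langle f,f'\rangle=\frac1N\sum_uf(u)\ol{f'(u)}$ and its norm $\|f\|$. For a $V\times V$ matrix $M$, we write $\|M\|_{\mathrm{op}}$ for the operator norm and set $\|M\|_2^2=\frac1N\sum_{u,w}|M_{uw}|^2$. Given $\cD\subseteq\R^V$, let $\pack(\cD,\eta)$ be the largest size of a subset of $\cD$ in which all distances exceed $\eta$. Splitting $[-1,1]$ into short intervals shows that
\begin{equation}\label{eq:trivial}
\pack([-1,1]^V,\eta)\le(3/\eta)^N\qquad\text{for }\eta\in(0,1).
\end{equation}

\begin{defn}
An \emph{$(h,p)$-kernel} is a symmetric function $\omega\colon V^k\to[0,\infty)$ such that, for each $\ell\in[h]$, the sum of $\omega(v)$ over all $v$ with any $\ell$ coordinates prescribed is at most $p^{\ell-1}$. For $f_2,\dots,f_k\in\R^V$, let
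\[
D(f_2,\dots,f_k)(u)=\sum_{v\colon v_1=u}\omega(v)\prod_{i=2}^kf_i(v_i).
\]
The set of \emph{dual functions} of $\omega$ is $\cD=\{D(f_2,\dots,f_k)\colon f_2,\dots,f_k\in[-1,1]^V\}$.
\end{defn}

Theorem~\ref{thm:main} will follow from the next proposition.

\begin{prop}\label{prop:main}
Let $k\ge h\ge2$ with $h\ge k/2$, and let $p,\eta\in(0,1)$. The dual functions of every $(h,p)$-kernel satisfy
\[
\log\pack(\cD,\eta)\le C_k\,\eta^{-8}\big(1+pN\log^r(e/p)\big),
\]
where $C_k$ depends only on $k$.
\end{prop}

The map $D$ is multilinear and symmetric, and $\cD\subseteq[-1,1]^V$. We may write $D(f_2,\dots,f_k)=Pf_k$, where $P=P(f_2,\dots,f_{k-1})$ is the real symmetric matrix with entries
\[
P_{uw}=\sum_{v\colon v_1=u,\ v_k=w}\omega(v)\prod_{i=2}^{k-1}f_i(v_i).
\]
If $f_2,\dots,f_{k-1}\in[-1,1]^V$, then the absolute row sums of $P$ are at most $1$ and, as $h\ge2$, its entries are at most $p$ in absolute value. Hence
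\begin{equation}\label{eq:P}
\|P\|_{\mathrm{op}}\le1\qquad\text{and}\qquad\|P\|_2^2\le p.
\end{equation}

\subsection{Stability under noise}

A polynomial map whose value can be estimated from a sparse random sample of its variables takes few essentially different values. The first lemma says that it is enough to be able to sample either half of the variables while knowing the other half exactly.

Let $\lambda\in(0,1/2]$ and let $W$ be a finite set partitioned into $W_1$ and $W_2$. Let $T$ be a $\lambda$-random subset of $W$, and put
\[
Z_w=\frac{1-\lambda}{\lambda}\ \text{ if }w\in T,\qquad Z_w=\frac{\lambda}{1-\lambda}\ \text{ if }w\notin T.
\]
Then $\Ex Z_w=1$ and $\Ex Z_w^2=\frac1\lambda+\frac1{1-\lambda}-3\le\frac1\lambda$. For $x\in\R^W$ and $i\in\{1,2\}$, let $x^{(i)}$ be obtained from $x$ by multiplying $x_w$ by $Z_w$ for each $w\in W_i$. Let $F=(F_u)_{u\in V}\colon\R^W\to\R^V$ be a map whose coordinates are multilinear polynomials. We call a function $y\in[-1,1]^V$ \emph{$\eta$-stable} for $F$ if there is an $x\in\{\pm1\}^W$ such that
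\[
\Ex\|F(x^{(i)})-y\|^2\le\eta^2\qquad\text{for } i=1,2.
\]

\begin{lemma}\label{lem:stable}
Let $\eta\in(0,1)$ and let $\mathcal K$ be the convex hull of the $\eta$-stable functions. Then
\[
\log\pack(\mathcal K,7\eta)\le C_0\,\eta^{-4}\lambda|W|\log(e/\lambda),
\]
where $C_0$ is an absolute constant.
\end{lemma}

We use two standard facts about independent standard Gaussians $(\xi_u)_{u\in V}$. First, if the $M_u$ are symmetric $R\times R$ matrices of operator norm at most $1$, then the largest eigenvalue of $\sum_u\xi_uM_u$ has expectation at most $\sqrt{2N\log R}$, see~\cite[Theorem~4.6.1]{Tropp}. Second, if $z_1,\dots,z_m\in\R^V$ have pairwise Euclidean distances at least $\rho$, then $\Ex\max_j\sum_u\xi_uz_j(u)\ge c_0\rho\sqrt{\log m}$ for an absolute constant $c_0>0$. This is Sudakov's inequality~\cite[Theorem~3.18]{LT}.

\begin{proof}
Let $\mu$ be the law of $T$. We work in the real Hilbert space $L^2(\mu)$, which is a tensor product of two-dimensional spaces indexed by $W$. For $x\in\{\pm1\}^W$, let $\psi_x(T)=\prod_{w\in T}x_w$. This is a unit vector. Define the operator $X_w$ by $(X_w\psi)(T)=\psi(T\triangle\{w\})$. Since $\mu(T\triangle\{w\})/\mu(T)=Z_w$, its adjoint is $X_w^*=Z_wX_w$. Both act only on the tensor factor indexed by $w$, and
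\[
X_w\psi_x=x_w\psi_x,\qquad X_w^*\psi_x=Z_wx_w\psi_x .
\]
Let $K_u$ be the operator obtained from $F_u$ by substituting $X_w^*$ for each variable $w\in W_1$ and $X_w$ for each variable $w\in W_2$. By multilinearity,
\[
K_u\psi_x=F_u(x^{(1)})\psi_x\qquad\text{and}\qquad K_u^*\psi_x=F_u(x^{(2)})\psi_x.
\]
Let $L_u=(K_u+K_u^*)/2$, and obtain $M_u$ from $L_u$ by replacing each eigenvalue with the nearest point of $[-1,1]$.

Suppose that $y$ is $\eta$-stable, with witness $x$. As $y(u)\in[-1,1]$, no eigenvalue has moved away from $y(u)$. Therefore
\begin{align*}
\big(\langle\psi_x,M_u\psi_x\rangle_\mu-y(u)\big)^2&\le\|(M_u-y(u))\psi_x\|_\mu^2\le\|(L_u-y(u))\psi_x\|_\mu^2\\
&\le\frac12\sum_{i=1}^2\Ex\big(F_u(x^{(i)})-y(u)\big)^2,
\end{align*}
and the average of the right-hand side over $u$ is at most $\eta^2$.

Let $s=\lambda|W|/\eta^2$ and let $\Pi$ be multiplication by the indicator of $|T|\le s$. By Markov's inequality, $\|\psi_x-\Pi\psi_x\|_\mu\le\eta$. Hence $z_x(u)=\langle\Pi\psi_x,M_u\Pi\psi_x\rangle_\mu$ differs from $\langle\psi_x,M_u\psi_x\rangle_\mu$ by at most $2\eta$, and $\|z_x-y\|\le3\eta$. So every point of $\mathcal K$ is within $3\eta$ of the convex hull $\mathcal Z$ of $\{z_x\colon x\in\{\pm1\}^W\}$, and $m=\pack(\mathcal Z,\eta)$ is at least $\pack(\mathcal K,7\eta)$.

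The rank of $\Pi$ is
\[
R=\sum_{j\le s}\binom{|W|}j\le\lambda^{-s}(1+\lambda)^{|W|}\le(e/\lambda)^s.
\]
The vectors $\Pi\psi_x$ all have the same norm, which is at most $1$. We apply Sudakov's inequality to $\mathcal Z$, and the eigenvalue bound to the operators $\Pi M_u\Pi$ on the range of $\Pi$, to get
\[
c_0\eta\sqrt{N\log m}\le\Ex\max_x\sum_u\xi_uz_x(u)\le\sqrt{2N\log R}.
\]
The lemma follows.
\end{proof}

The degree conditions allow us to put noise on any $h-1$ arguments of $D$.

\begin{lemma}\label{lem:noise}
Let $\omega$ be an $(h,p)$-kernel, let $p\le\lambda\le1$, and set $\kappa=2^kp/\lambda$. Let $J_0\subseteq\{2,\dots,k\}$ have at most $h-1$ elements, and let $Z_{i,w}$, for $i\in J_0$ and $w\in V$, be independent real random variables with mean $1$ and second moment at most $1/\lambda$. Given $f_2,\dots,f_k\in[-1,1]^V$, let $\tilde f_i(w)=Z_{i,w}f_i(w)$ for $i\in J_0$, and let $\tilde f_i=f_i$ otherwise.
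\begin{enumerate}[(a)]
\item We have $\Ex\|D(\tilde f_2,\dots,\tilde f_k)-D(f_2,\dots,f_k)\|^2\le\kappa$.
\item If $k\notin J_0$, then $Y=P(\tilde f_2,\dots,\tilde f_{k-1})-P(f_2,\dots,f_{k-1})$ satisfies $\Ex Y=0$ and $\Ex Y^2\preceq\kappa\,\Id$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\zeta(v)=\prod_{i\in J_0}Z_{i,v_i}$, which has mean $1$. Given $v,v'\in V^k$, let $J=\{i\in J_0\colon v_i=v_i'\}$. The covariance $\Gamma(v,v')$ of $\zeta(v)$ and $\zeta(v')$ lies in $[0,\lambda^{-|J|}]$ and vanishes if $J$ is empty. Prescribing $v'_1$ and the coordinates in $J$ fixes $|J|+1\le h$ coordinates. So for all $v\in V^k$ and $w\in V$,
\begin{equation}\label{eq:cov}
\sum_{v'\colon v'_1=w}\omega(v')\Gamma(v,v')\le\sum_{\emptyset\ne J\subseteq J_0}(p/\lambda)^{|J|}\le\kappa .
\end{equation}
The variance of $D(\tilde f_2,\dots,\tilde f_k)(u)$ and the $u$th absolute row sum of the symmetric matrix $\Ex Y^2$ are at most
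\[
\sum_{v\colon v_1=u}\omega(v)\sum_{v'\colon v_1'=u}\omega(v')\Gamma(v,v')\qquad\text{and}\qquad\sum_{v\colon v_1=u}\omega(v)\sum_{v'\colon v_1'=v_k}\omega(v')\Gamma(v,v'),
\]
respectively. By~\eqref{eq:cov}, both are at most $\kappa$.
\end{proof}

\subsection{The filter}

When $k=2h$, two groups of $h-1$ arguments leave out one argument of $D$. Noise on this last argument is harmless for the matrix $P$, because $\|P\|_2$ is small, but a noisy copy of $P$ need not have small norm. The next lemma combines $n$ independent noisy copies into one matrix that does. The factor $B$ does not depend on $n$.

\begin{lemma}\label{lem:filter}
There is an absolute constant $B$ such that for all $\eta\in(0,1)$ and $n\ge1$ there is a polynomial
\[
\Psi(T_1,\dots,T_n)=\sum_{S\subseteq[n]}b_S\prod_{j\in S}T_j,
\]
with real coefficients and with products taken in increasing order of $j$, that has the following property. Let $R$ be a real symmetric $V\times V$ matrix with $\|R\|_{\mathrm{op}}\le1/2$. Let $Y_1,\dots,Y_n$ be independent random real symmetric matrices with $\Ex Y_j=0$ and $\Ex Y_j^2\preceq(\eta^2/4)\Id$. Then $\tilde\Psi=\Psi(R+Y_1,\dots,R+Y_n)$ satisfies
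\begin{enumerate}[(a)]
\item $\Ex\|\tilde\Psi z-Rz\|^2\le B\eta^2\|z\|^2$ for every $z\in\R^V$;
\item $\Ex\|\tilde\Psi\|_2^2\le B\big(\|R\|_2^2+e^{-\eta^2n/2}\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Implicit constants in this proof are absolute. Fix a smooth compactly supported $\theta\colon\R\to\R$ with $\theta(t)=t$ on $[-1,1]$, and let $\varphi(t)=\theta(t)-\eta\theta(t/\eta)$. Then $\varphi=O(1)$, $\varphi$ vanishes on $[-\eta,\eta]$, and $|\varphi(t)-t|=O(\eta)$ on $[-1,1]$. Writing $\theta(t)=\int\hat\theta(s)e^{ist}\,ds$, we have $\hat\varphi(s)=\hat\theta(s)-\eta^2\hat\theta(\eta s)$, and so
\begin{equation}\label{eq:fourier}
\int|s\hat\varphi(s)|\,ds\le2\int|s\hat\theta(s)|\,ds=O(1).
\end{equation}
Let $\sigma$ be uniform in $\{\pm1\}^n$, let $\bar\sigma$ be the average of its coordinates, and define
\[
\Psi(T_1,\dots,T_n)=\Ex_\sigma\Big[\varphi(\bar\sigma)\prod_{j=1}^n(\Id+\sigma_jT_j)\Big].
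\]
Thus $b_S=\Ex_\sigma[\varphi(\bar\sigma)\prod_{j\in S}\sigma_j]$.

We first evaluate $\Psi$ at two simpler arguments. We have $\Psi(R,\dots,R)=\beta(R)$, where for $|t|\le1$ the polynomial $\beta(t)$ is the expectation of $\varphi(\bar\sigma)$ when the signs are independent with mean $t$. Hence $|\beta(t)-t|=O(\eta)$ on $[-1,1]$, and
\begin{equation}\label{eq:signal}
\|\Psi(R,\dots,R)-R\|_{\mathrm{op}}=O(\eta).
\end{equation}
Next, the products $\prod_{j\in S}Y_j$ are pairwise orthogonal with respect to $\Ex\|\cdot\|_2^2$, since the $Y_j$ are independent and centred, and $\Ex\|\prod_{j\in S}Y_j\|_2^2\le\|\Id\|_2^2=1$. By Parseval's identity and Hoeffding's inequality,
\begin{equation}\label{eq:bulk}
\Ex\|\Psi(Y_1,\dots,Y_n)\|_2^2\le\sum_Sb_S^2=\Ex_\sigma\varphi(\bar\sigma)^2=O(e^{-\eta^2n/2}).
\end{equation}

We now compare $\tilde\Psi$ with these two values. Let $G_s(T)=\cos(s/n)\Id+i\sin(s/n)T$. Since $\Ex_\sigma[e^{is\sigma_j/n}(\Id+\sigma_jT)]=G_s(T)$, we have
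\begin{equation}\label{eq:rep}
\Psi(T_1,\dots,T_n)=\int\hat\varphi(s)\prod_{j=1}^nG_s(T_j)\,ds.
\end{equation}
If $T$ is one of $R$, $Y_j$, and $R+Y_j$, then $\Ex T^2\preceq\Id$, so the matrix
\[
G_s(T)^*G_s(T)=G_s(T)G_s(T)^*=\cos^2(s/n)\Id+\sin^2(s/n)T^2
\]
has expectation at most $\Id$. Consequently, multiplying a random vector independent of $T$ by $G_s(T)$ does not increase $\Ex\|\cdot\|^2$. Likewise, multiplying a random matrix independent of $T$ by $G_s(T)$, on either side, does not increase $\Ex\|\cdot\|_2^2$. We apply this with $T_j=R+Y_j$ to the identity
\[
\prod_{j}G_s(T_j)-\prod_{j}G_s(T_j')=i\sin(s/n)\sum_{j=1}^n\Big(\prod_{l<j}G_s(T_l)\Big)(T_j-T_j')\Big(\prod_{l>j}G_s(T_l')\Big).
\]
If $T_j'=R$ for all $j$, then each summand, applied to $z$, has root mean square norm at most $\eta\|z\|$. If $T'_j=Y_j$ for all $j$, then each summand has root mean square $\|\cdot\|_2$-norm at most $\|R\|_2$. As $n|\sin(s/n)|\le|s|$, Minkowski's inequality, \eqref{eq:fourier}, and~\eqref{eq:rep} give
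\begin{gather*}
\Ex\|\tilde\Psi z-\Psi(R,\dots,R)z\|^2=O(\eta^2\|z\|^2),\\
\Ex\|\tilde\Psi-\Psi(Y_1,\dots,Y_n)\|_2^2=O(\|R\|_2^2).
\end{gather*}
Together with~\eqref{eq:signal} and~\eqref{eq:bulk}, these prove (a) and (b).
\end{proof}

\subsection{The proofs of Proposition~\ref{prop:main} and Theorem~\ref{thm:main}}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Implicit constants depend only on $k$. By rescaling $\eta$, we may assume that $\eta$ is small, and it suffices to bound $\pack(\cD,K\eta)$ for some $K=O(1)$. Let $\lambda=2^kp/\eta^2$, so that $\kappa=\eta^2$ in Lemma~\ref{lem:noise}. If $\lambda>1/2$, then $N=O(\eta^{-2}pN)$ and we are done by~\eqref{eq:trivial}. So assume that $\lambda\le1/2$. By multilinearity, $\cD$ lies in the convex hull of the functions $D(f_2,\dots,f_k)$ with $f_2,\dots,f_k\in\{\pm1\}^V$.

\medskip\noindent\textbf{Case 1:} $h=k$.\smallskip

Take $m$ dual functions with pairwise distances greater than $6\eta$, and round their arguments towards zero to multiples of $\eta/k$. The resulting dual functions $y_1,\dots,y_m$ have pairwise distances greater than $4\eta$. Let $T$ be a $\lambda$-random subset of $\{2,\dots,k\}\times V$. Apply Lemma~\ref{lem:noise}(a) with $J_0=\{2,\dots,k\}$ and $Z=1_T/\lambda$, and call the noisy functions $\tilde y_j$. For each $j$, with probability at least $1/2$ we have both $\|\tilde y_j-y_j\|\le2\eta$ and $|T|\le4\lambda kN$. Fix a $T$ for which this holds for at least $m/2$ indices $j$. The corresponding $\tilde y_j$ are distinct, and each is determined by the values of the rounded arguments on $T$. Hence $m/2\le(3k/\eta)^{4\lambda kN}$, which suffices.

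\medskip\noindent\textbf{Case 2:} $k/2<h<k$.\smallskip

Since $k-1\le2(h-1)$, we can partition $\{2,\dots,k\}$ into sets $J_1$ and $J_2$ of size at most $h-1$. Let $W_i=J_i\times V$ and $F=D$. By Lemma~\ref{lem:noise}(a), every dual function with arguments in $\{\pm1\}^V$ is $\eta$-stable. Lemma~\ref{lem:stable} gives $\log\pack(\cD,7\eta)=O(\eta^{-6}pN\log(e/p))$.

\medskip\noindent\textbf{Case 3:} $h=k/2$.\smallskip

Let $n=\lceil2\eta^{-2}\log(e/p)\rceil$ and take $\Psi$ from Lemma~\ref{lem:filter}. We use one block of variables $x_{j,i}\in\R^V$ for each $j\in[n]$ and $i\in\{2,\dots,k-1\}$, and one further block $z\in\R^V$. Thus $|W|\le knN$. Define
\[
F=2\,\Psi(P_1/2,\dots,P_n/2)\,z,\qquad\text{where } P_j=P(x_{j,2},\dots,x_{j,k-1}).
\]
Each monomial of $F$ has at most one variable from each block, so $F$ is multilinear. Let $W_1$ consist of $z$ and the blocks $x_{j,i}$ with $i\le h$, and let $W_2$ consist of the remaining blocks.

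Given $f_2,\dots,f_k\in\{\pm1\}^V$, let $x$ be the point with $x_{j,i}=f_i$ and $z=f_k$. Put $R=P(f_2,\dots,f_{k-1})/2$ and $y=D(f_2,\dots,f_k)=2Rf_k$. At each of $x^{(1)}$ and $x^{(2)}$, exactly $h-1$ arguments of every $P_j$ are noisy. By Lemma~\ref{lem:noise}(b) and~\eqref{eq:P}, in both cases $P_j/2=R+Y_j$, where $R$ and the $Y_j$ satisfy the assumptions of Lemma~\ref{lem:filter}. Part~(a) of that lemma gives
\[
\Ex\|2\tilde\Psi f_k-y\|^2\le4B\eta^2.
\]
At $x^{(2)}$, the value of $F$ is $2\tilde\Psi f_k$. At $x^{(1)}$, it is $2\tilde\Psi f_k+2\tilde\Psi\nu$, where $\nu$ is independent of $\tilde\Psi$ and has independent centred coordinates of variance at most $1/\lambda$. By Lemma~\ref{lem:filter}(b), \eqref{eq:P}, and the choice of $n$,
\[
\Ex\|\tilde\Psi\nu\|^2\le\lambda^{-1}\Ex\|\tilde\Psi\|_2^2\le2Bp/\lambda\le B\eta^2.
\]
So $y$ is $K\eta$-stable for an absolute constant $K\ge1$, and Lemma~\ref{lem:stable} gives
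\[
\log\pack(\cD,7K\eta)=O\big(\eta^{-4}\lambda nN\log(e/\lambda)\big)=O\big(\eta^{-8}pN\log^2(e/p)\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $V=V(\cH)$ and $N=|V|$. We may assume that $c\ge1$, $\eps\le1$, and $\delta\le\eps/(2c)$. Since $e(\cH)\le\binom N2\Delta_2(\cH)$, we have
\begin{equation}\label{eq:pN}
pN\ge2/c.
\end{equation}
Let $(\mathbf v_1,\dots,\mathbf v_k)$ be a uniformly random ordering of a uniformly random edge, and let $\omega$ be $N/c$ times its probability mass function. As $\cH$ is $(h,c,p)$-spread, $\omega$ is an $(h,p)$-kernel. The form
\[
\Lambda(f_1,\dots,f_k)=\Ex\prod_{i=1}^kf_i(\mathbf v_i)=c\,\langle f_1,D(f_2,\dots,f_k)\rangle
\]
is symmetric, and $\Lambda(1_A,\dots,1_A)=e(\cH[A])/e(\cH)$ for every $A\subseteq V$. Set
\[
\gamma=\frac\eps4\Big(\frac\delta2\Big)^k\qquad\text{and}\qquad\eta=\frac{\gamma}{4kc}.
\]
Let $\cN$ be a maximal subset of $\cD$ in which all distances exceed $\eta$. Every dual function is then within $\eta$ of a member of $\cN$.

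Given $I$ with $e(\cH[I])\le\gamma e(\cH)$, we construct a function $y\colon V\to[0,1]$, starting from $y=0$. Call $\phi$ a \emph{test} if $\phi\in\cN$, or $-\phi\in\cN$, or $\phi$ is the indicator of the current set $\{y<\delta/2\}$. As long as some test satisfies $\langle1_I-y,\phi\rangle>\eta$, replace $y$ by $y+\eta\phi$ and then truncate its values to $[0,1]$. We have
\[
\|1_I-y-\eta\phi\|^2\le\|1_I-y\|^2-\eta^2,
\]
and truncation does not increase the distance to $1_I$. So the process stops after at most $\eta^{-2}$ steps. The \emph{core} of $I$ is the set $A=\{y\ge\delta/2\}$ for the final $y$. Let $\cC$ be the family of all cores.

At each step we either stop or choose one of at most $2|\cN|+1$ tests, so $|\cC|\le(2|\cN|+2)^{1/\eta^2}$. Proposition~\ref{prop:main} and~\eqref{eq:pN} now give~\eqref{eq:main}.

When the process stops, the indicator test gives
\[
|I\setminus A|/N=\langle1_I,1_{V\setminus A}\rangle\le\langle y,1_{V\setminus A}\rangle+\eta\le\delta/2+\eta\le\delta.
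\]
The other tests give $|\langle1_I-y,\phi\rangle|\le2\eta$ for all $\phi\in\cD$. Replacing the arguments of $\Lambda$ one at a time, we obtain
\[
\Big(\frac\delta2\Big)^k\frac{e(\cH[A])}{e(\cH)}\le\Lambda(y,\dots,y)\le\Lambda(1_I,\dots,1_I)+2kc\eta\le\frac{3\gamma}2.
\]
Thus $e(\cH[A])<\eps e(\cH)/2$, and in particular $A\in\ol\cF$. This proves~(a).

For~(b), let $\cF'$ be the family of all sets that span at least $\gamma e(\cH)$ edges. As $\Delta_1(\cH)\le ce(\cH)/N$, each has at least $\gamma N/c$ elements. Apply the container theorem to $\cF'$, with $\gamma/c$ in place of $\eps$, to get $\cS$, $g$, and $f'\colon\cS\to\ol{\cF'}$. By~(a), for each $S\in\cS$ there is an $A_S\in\cC$ with $|f'(S)\setminus A_S|\le\delta N$. Let $f(S)=A_S\cup f'(S)$. Then~\eqref{eq:BMS} holds, and $f(S)\in\ol\cF$ because
\[
e(\cH[f(S)])\le e(\cH[A_S])+\delta N\Delta_1(\cH)<\eps e(\cH).\qedhere
\]
\end{proof}

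\section{Fewer than half of the conditions}\label{sec:few}

In this section we prove Theorem~\ref{thm:few}. The proof of Theorem~\ref{thm:main} used the assumption $h\ge k/2$ only through Proposition~\ref{prop:main}, so it is enough to prove the following.

\begin{prop}\label{prop:few}
Let $2\le h<k/2$, let $0<a<2(h-1)/(k-2)$, and let $p,\eta\in(0,1)$. The dual functions of every $(h,p)$-kernel satisfy $\log\pack(\cD,\eta)\le C(1+p^aN)$, where $C$ depends only on $k$, $h$, $a$, and $\eta$.
\end{prop}

The main work is for odd $k$, where we compose $D$ with itself. Let $\cD_0=[-1,1]^V$ and $\cD_{t+1}=\{D(f_2,\dots,f_k)\colon f_2,\dots,f_k\in\cD_t\}$, so that $\cD_1=\cD$.

\begin{lemma}\label{lem:depth}
For all $t\ge1$ and $\eta>0$ there is an $M=M(k,t,\eta)\ge1$ such that every dual function is within $\eta$ of $My$ for some $y\in\cD_t$.
\end{lemma}

\begin{proof}
The case $t=1$ is trivial. Assume the statement for $t$, consider a dual function $D(f_2,\dots,f_k)=Pf_k$, and let $\eta'>0$. Let $Q$ be a polynomial within $\eta'/2$ of $x/(x^2+\eta'^2)$ on $[-1,1]$, so that $|x-x^2Q(x)|\le\eta'$ there. Let $L\ge1$ bound the sum of the absolute values of its coefficients. Since the absolute row sums of $P$ are at most $1$, we have $Q(P)f_k/L\in\cD_0$, and hence $f'=PQ(P)f_k/L$ is a dual function. Moreover, $\|Pf_k-LPf'\|\le\eta'$ by~\eqref{eq:P}.

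By induction, $\|f'-M'f''\|\le\eta'/L$ for some $f''\in\cD_t$, where $M'=M(k,t,\eta'/L)$. Therefore
\[
\|D(f_2,\dots,f_{k-1},f_k)-LM'\cdot D(f_2,\dots,f_{k-1},f'')\|\le2\eta'.
\]
We have replaced one argument by a member of $\cD_t$, at the cost of an error $2\eta'$ and a factor depending only on $k$, $t$, and $\eta'$. As $D$ is symmetric, we may do this to each argument in turn. Each time, we take $\eta'$ to be $\eta/(2k)$ divided by the product of the earlier factors. This gives the statement for $t+1$.
\end{proof}

\begin{lemma}\label{lem:tree}
Let $k$ be odd, let $h$ and $a$ be as in Proposition~\ref{prop:few}, and put $\lambda=p^a$. There is a $t=t(k,h,a)\ge1$ such that, if $\eta\in(0,1)$ and $p$ is small enough in terms of $k$, $h$, $a$, and $\eta$, then
\[
\log\pack(\cD_t,7\eta)\le C_0\,\eta^{-4}k^t\lambda N\log(e/\lambda).
\]
\end{lemma}

\begin{proof}
Implicit constants depend only on $k$ and $t$. Let $m=k-1$ and $\tau=p^{h-1}$, and note that $a<1$. Consider the complete $m$-ary tree of depth $t$. Place a separate block of $N$ variables at each leaf, and at every other node apply $D$ to the values at the children. The value at the root is a multilinear map $F$ of $|W|=m^tN$ variables, and $\cD_t$ lies in the convex hull of $F(\{\pm1\}^W)$. In each group of $m$ sibling leaves, assign $m/2$ blocks to $W_1$ and $m/2$ to $W_2$. By Lemma~\ref{lem:stable}, it suffices to show that $F(x)$ is $\eta$-stable for every $x\in\{\pm1\}^W$.

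Evaluate the tree at $x^{(1)}$ or $x^{(2)}$. Each node receives a random function whose mean is its value at $x$, which lies in $[-1,1]^V$. The functions at siblings are independent. Say that a random function has \emph{type} $\alpha$ if its covariance matrix is bounded entrywise in absolute value by $A+B$, where $A$ and $B$ are non-negative matrices such that
\begin{itemize}
\item the row sums of $A$ are $O(\alpha)$;
\item the row sums of $B$ are $O(1/\lambda)$ and its entries are $O(p/\lambda)$.
\end{itemize}
A noisy leaf has type $1/\lambda$, with $B=0$.

We claim that if $1\le\alpha\le1/\lambda$, and $j$ children of a node have type $\alpha$ while the others are deterministic, then the node has type $\tau\alpha^j$. Indeed, the $(u,u')$ entry of its covariance matrix is bounded in absolute value by a sum of $O(1)$ terms of the form
\begin{equation}\label{eq:term}
\sum_{v\colon v_1=u}\ \sum_{v'\colon v_1'=u'}\omega(v)\omega(v')\prod_{i\in J}T_i(v_i,v_i').
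\end{equation}
Here $J$ is a non-empty set of at most $j$ children, and $T_i$ is the $A$-matrix or the $B$-matrix of child $i$. Let $\rho_i$ be the largest row sum of $T_i$. For fixed $v$ and $J'\subseteq J$ with $1\le|J'|=\ell\le h$, the kernel condition gives
\[
\sum_{v'}\omega(v')\prod_{i\in J'}T_i(v_i,v_i')\le p^{\ell-1}\prod_{i\in J'}\rho_i.
\]
If $\ell\le h-1$ and $v'_1$ is prescribed, then the same holds with $p^\ell$ in place of $p^{\ell-1}$. We bound the factors outside $J'$ by their largest entries, which are $O(\alpha)$ for $A$-matrices and $O(1)$ for $B$-matrices.

If~\eqref{eq:term} has at least $h$ factors that are $A$-matrices, let $J'$ consist of $h$ of them. The term then has row sums $O(\tau\alpha^j)$. Otherwise, let $J'$ consist of all $A$-factors, or of a single $B$-factor if there are none. Then $1\le\ell\le h-1$, and the term has row sums $O(p^{\ell-1}\lambda^{-\ell})=O(1/\lambda)$ and entries $O(p^\ell\lambda^{-\ell})=O(p/\lambda)$. This proves the claim.

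Let $b_0=a/(h-1)$, so that $1/\lambda=\tau^{-b_0}$ and $b_0<2/(m-1)$. Define
\[
b_1=b_0m/2-1\qquad\text{and}\qquad b_{l+1}=m\max\{b_l,0\}-1\quad\text{for } l\ge1.
\]
Then $b_1\le b_0$ and $b_1<1/(m-1)$. For $l\ge1$, as long as $b_l\ge0$, the positive difference $1/(m-1)-b_l$ is multiplied by $m$ at each step. Hence all $b_l$ are at most $b_0$, and $b_t=-1$ for some $t=t(k,h,a)$. By the claim, the nodes at height $l\ge1$ have type $\tau^{-b_l}$. So the root has type $\tau$, and each of its coordinates has variance $O(\tau+p/\lambda)=O(p^{1-a})$. This is at most $\eta^2$ when $p$ is small.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:few}]
If $k$ is even, then $\omega$ is a $(k/2,p')$-kernel with $p'=p^{2(h-1)/(k-2)}$, since $p\le p'$ and $p^{h-1}=(p')^{k/2-1}$. As $p'\log^2(e/p')=O(p^a)$, the result follows from Proposition~\ref{prop:main}.

Let $k$ be odd. By~\eqref{eq:trivial}, we may assume that $p$ is small. Choose $a'$ with $a<a'<2(h-1)/(k-2)$, take $t=t(k,h,a')$ from Lemma~\ref{lem:tree}, and let $M=M(k,t,\eta/3)$. By Lemmas~\ref{lem:depth} and~\ref{lem:tree},
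\[
\log\pack(\cD,\eta)\le\log\pack\big(\cD_t,\eta/(3M)\big)=O\big(p^{a'}N\log(e/p)\big)=O(p^aN).\qedhere
\]
\end{proof}

\section{The lower bound}\label{sec:lower}

Our examples come from linear codes. Let $\FF$ be a field with $Q$ elements and let $\cG$ be a regular $k$-uniform hypergraph on a set $X$. Suppose that each edge $E$ carries an equation $\sum_{x\in E}c_{E,x}a_x=0$ over $\FF$, all of whose coefficients are non-zero. Define a hypergraph $\cH$ on $X\times\FF$ by taking the edge $\{(x,a_x)\colon x\in E\}$ for each $E\in\cG$ and each $a\in\FF^E$ that violates the equation of $E$. Call $\phi\colon X\to\FF$ a \emph{solution} if it satisfies all the equations. The graph of a solution is independent in $\cH$.

\begin{lemma}\label{lem:code}
Let $\phi$ and $\phi'$ be solutions that differ at $\rho|X|$ or more points, and let $\delta=\rho/(2kQ)$. If $A\subseteq X\times\FF$ misses at most $\delta v(\cH)$ elements of each of their graphs, then $e(\cH[A])\ge\rho Q^{-k}e(\cH)$.
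\end{lemma}

\begin{proof}
Let $d$ be the degree of $\cG$. There are at least $\rho|X|d$ pairs $(x,E)$ with $x\in E\in\cG$ and $\phi(x)\ne\phi'(x)$. For each of them, the assignment that equals $\phi'$ at $x$ and $\phi$ on the rest of $E$ violates the equation of $E$. These assignments give distinct edges of $\cH$. A missing element of the graph of $\phi'$ spoils at most $d$ of them in the role of $(x,\phi'(x))$. A missing element of the graph of $\phi$ spoils at most $(k-1)d$. Hence
\[
e(\cH[A])\ge(\rho-k\delta Q)|X|d=\rho ke(\cG)/2\ge\rho Q^{-k}e(\cH).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We use Reed--Muller codes. Fix a prime $Q>2k$ and let $\FF=\FF_Q$. Let $m\ge1$ be minimal such that $n=Q^m\ge1/p$. Define $\cG_0$ on $[k]\times\FF^m$ by taking, for each polynomial curve $\pi\colon\FF\to\FF^m$ of degree less than $h$, the edge $\{(i,\pi(i))\colon i\in[k]\}$ with the equation
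\[
\sum_{i=1}^k(-1)^i\binom{k-1}{i-1}a_{(i,\pi(i))}=0.
\]
By interpolation, $\cG_0$ is $n^{h-1}$-regular and $\Delta_\ell(\cG_0)=n^{h-\ell}$ for $\ell\le h$.

Let $\Phi$ be a polynomial on $\FF^m$ of total degree at most $r$. Then $\Phi\circ\pi$ has degree at most $r(h-1)\le k-2$, so its $(k-1)$th finite difference vanishes. Thus $(i,x)\mapsto\Phi(x)$ is a solution. There are $M=Q^{\binom{m+r}r}\ge4$ such polynomials. By the Schwartz--Zippel lemma, any two of them differ on at least half of $\FF^m$.

Let $\cG$ consist of $t$ disjoint copies of $\cG_0$, where $t$ is arbitrary, and let $\cH$ be the associated hypergraph. Then $v(\cH)=tknQ$ and $e(\cH)=tn^h(Q^k-Q^{k-1})$, so $e(\cH)/v(\cH)\ge n^{h-1}/k$. Also $\Delta_\ell(\cH)\le Q^kn^{h-\ell}$ for $\ell\le h$. Hence $\cH$ is $(h,kQ^k,p)$-spread.

Choosing one polynomial for each copy gives a solution for $\cG$. At most $2^tM^{t/4}$ choices differ from a given one in at most $t/4$ copies. We can therefore greedily select at least $M^{3t/4}2^{-t}\ge M^{t/4}$ solutions, any two of which differ on at least an eighth of $V(\cG)$. Let $\delta=1/(16kQ)$ and $\eps=Q^{-k}/8$. By Lemma~\ref{lem:code}, no member of a family $\cC$ as in the theorem can serve two of these solutions. So
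\[
\log|\cC|\ge\frac t4\log M\ge\frac{t\,m^r}{4\,r!}.
\]
Finally, $n<Q/p$ gives $t\ge pv(\cH)/(kQ^2)$, and we have $m\ge\log(e/p)/(1+\log Q)$.
\end{proof}

\begin{remark}\label{rem:codes}
The first case in which we have not determined the number of cores is $k=5$, $h=2$. Suppose that~\eqref{eq:main} held there. By Lemma~\ref{lem:code}, a binary linear code of length $n$ and constant relative distance whose parity checks include the blocks of a Steiner system $S(2,5,n)$ would have dimension $O(\log^3n)$. Such codes are locally correctable with four queries, and to our knowledge even a bound of $n^{o(1)}$ on their dimension is open.
\end{remark}

\section{Fingerprints, bounded codegrees, and Steiner systems}\label{sec:apps}

\begin{proof}[Proof of Corollary~\ref{cor:finger}]
Write $N=v(\cH)$. Suppose first that $h>k/2$, so that $r\le1$, and let $\cC$ be given by Theorem~\ref{thm:main}. By~\eqref{eq:pN},
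\[
\log N=\log(pN)+\log(1/p)\le(1+c)pN\log(e/p).
\]
So there is a constant $C'\ge c$ with $N|\cC|\le(e/p)^{C'pN}$. Let $s=\lceil2C'pN\rceil\le3C'pN$, and choose $p_0>0$ such that $\delta/(3C'p)\ge(e/p)^{1/2}$ for all $p\le p_0$. If $p>p_0$, we may take $g(I)=f(I)=I$, provided that $C\ge1/p_0$.

If $p\le p_0$, assign to each set $S$ of size at most $s$ an independent, uniformly random $f(S)\in\cC$. An independent set $I$ with $|I|>\delta N$ has at least
\[
(\delta N/s)^s\ge(e/p)^{s/2}\ge N|\cC|
\]
subsets $S$ of size $s$. Each satisfies $|I\setminus f(S)|\le\delta N$ with probability at least $1/|\cC|$, so the probability that none does is at most $e^{-N}$. As there are at most $2^N$ sets $I$, some choice of $f$ provides a suitable $g(I)$ for all of them. If $|I|\le\delta N$, take $g(I)=\emptyset$.

Now suppose that $h\le k/2$, so that $r\ge2$, and that the statement holds. Apply it to a hypergraph from Theorem~\ref{thm:lower}, with $\cF$ the family of sets that span at least $\eps e(\cH)$ edges. We may assume that $C\ge1$. The image of $f$ then $\delta$-covers every independent set and has size at most $\sum_{j\le CpN}\binom Nj\le(e/p)^{CpN}$. For small $p$, this contradicts Theorem~\ref{thm:lower}.
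\end{proof}

In the last two proofs, $\cF$ is again the family of sets that span at least $\eps e(\cH)$ edges.

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
The hypergraph is $(2,c,1/d)$-spread, and $r(k,2)=k-2$. The upper bound follows from Theorem~\ref{thm:main} if $k\le4$, and from Theorem~\ref{thm:few} if $k\ge5$. For $h=2$, the hypergraphs in the proof of Theorem~\ref{thm:lower} have $d=\Theta(1/p)$, $\Delta_1=O(d)$, and $\Delta_2=O(1)$. So for suitable constants $c$, $\eps$, and $\delta$, they require $\log|\cC|=\Omega(N(\log d)^{k-2}/d)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:steiner}]
A Steiner system $S(t,k,n)$ has $\binom nt/\binom kt$ edges and satisfies $\Delta_\ell=\binom{n-\ell}{t-\ell}/\binom{k-\ell}{t-\ell}$ for $\ell\le t$. It is therefore $(t,c,1/n)$-spread for some $c=c(k)$. Apply Theorem~\ref{thm:main} with $h=t$, noting that $r=1$ if $t<k<2t$ and $r=2$ if $k=2t$.
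\end{proof}

\end{document}
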